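\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\cL}{\mathcal L}

\title{Estimating the mean of a heavy-tailed random matrix\\ at the Gaussian rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the mean of a $d\times d$ random matrix with finite second moments in the operator norm. Minsker's estimator has error of order $\sigma\sqrt{(t+\log d)/n}$ with probability $1-e^{-t}$, where $\sigma^2$ is the matrix variance. We construct an estimator, depending only on $t$, whose error is bounded by the error for Gaussian data with the same covariance plus an explicit Lindeberg term. This term never exceeds $\sigma\sqrt{\log(2d)/n}$, and it is negligible for polylogarithmic $n$ when some moment of order above two is comparable to $\sigma$. It cannot be removed, and for every moment assumption we find, up to constants, the sample size at which the Gaussian rate becomes attainable. We also prove the Gaussian bound with leading constant one for Minsker's M-estimator. For nonnegative definite observations of low rank, we remove the logarithm from the matrix variance under two moments alone.
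\end{abstract}

\section{Introduction}

Let $Y_1,\ldots,Y_n$ be independent copies of a self-adjoint random matrix $Y\in\mathbb C^{d\times d}$ whose entries have finite second moments. We want to estimate $\E Y$ in the operator norm with failure probability $e^{-t}$. Put $Z=Y-\E Y$, let $G$ be the centered Gaussian matrix whose entries have the same covariances as those of $Y$, and set
\[
\gamma=\E\|G\|,\qquad \sigma^2=\|\E Z^2\|,\qquad \sigma_*^2=\sup_{\|u\|_2=1}\E\ip{Zu}{u}^2 .
\]
If $Y$ is Gaussian, the sample mean is minimax and its error is of order
\begin{equation}\label{eq:gauss}
\frac{\gamma+\sigma_*\sqrt t}{\sqrt n}.
\end{equation}
For arbitrary $Y$, the main theorem of Minsker \cite{Min} gives the error $\sigma\sqrt{(t+\log 2d)/n}$. This exceeds \eqref{eq:gauss} in two ways. The weak variance $\sigma_*^2$ can be smaller than $\sigma^2$ by a factor of order $d$, and \cite{Min} asks whether it can govern the deviations. Moreover, $\gamma$ is of order $\sigma$, rather than $\sigma\sqrt{\log d}$, for large classes of covariances \cite{BBvH}. This paper studies when \eqref{eq:gauss} can be attained for heavy-tailed data with unknown covariance.

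\subsection{Overview of the previous work}

Minsker \cite{Min} extended Catoni's estimator \cite{Cat} to matrices. His truncated mean has the error above with $\|\E Y^2\|$ in place of $\sigma^2$, and his M-estimator has the centered variance when $n\gtrsim d^2$. Minsker and Wei \cite{MW} weakened this condition to $n\gtrsim \mathrm r\,(t+\log d)$, where $\mathrm r$ is the effective rank of $\E Z^2$.

For general norms, Lugosi and Mendelson \cite{LM} attain \eqref{eq:gauss} plus the expected error of the sample mean. For heavy-tailed data the latter can be larger by a power of $d$, already for diagonal matrices \cite{ACHLZ}. The chaining estimator of Bartl and Mendelson \cite{BM} has Gaussian accuracy, but it must be given the covariance structure up to a constant factor. For covariance estimation under an $L_4$--$L_2$ norm equivalence, the weak variance appears in \cite{MZ} and the optimal rate is attained in \cite{AZ,OR}.

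Sums of bounded random matrices were compared with Gaussian matrices by Brailovskaya and van Handel \cite{BvH} and by Tropp \cite{Tro26}, from whom we take the use of Stahl's theorem. Their bounds contain a term $\sigma_*\sqrt{\log d}$, which Lemma~\ref{lem:comp} avoids.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:main} contains the upper bounds for general matrices and the lower bound. Section~\ref{sec:low} treats low-rank observations, including covariance estimation, and states what remains open. We consider identically distributed observations throughout.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

All matrices are self-adjoint unless stated otherwise, $\|\cdot\|$ is the operator norm, and $\preceq$ is the semidefinite order. Functions of matrices are defined by the spectral theorem. For instance, $\ind(|Z|>\tau)$ is a spectral projection. A scalar in a matrix inequality stands for a multiple of the identity. The letter $u$ denotes a unit vector, $e_i$ are independent Rademacher signs, and $c,C$ are positive absolute constants that may change from line to line. We write
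\[
p=\log(2d),\qquad Z_i=Y_i-\E Y,\qquad m_\alpha=\|\E|Z|^\alpha\|^{1/\alpha}\quad(\alpha\ge2),
\]
so that $m_2=\sigma$. We always assume $t\ge1$. For a centered random matrix $W$, $G_W$ is the centered Gaussian matrix with the same covariance. Measurability is understood in the universal sense.

\subsection{Tools from matrix analysis and probability}

\begin{fact}[Stahl \cite{Sta}]\label{f:stahl}
For any $H,W$ there is a finite positive measure $\mu$ on $[-\|W\|,\|W\|]$ such that $\tr e^{H+sW}=\int e^{s\lambda}\,d\mu(\lambda)$ for all real $s$.
\end{fact}

\begin{fact}[\cite{Tro15}, Chapter 4]\label{f:nck}
For centered $W$, $\;c\|\E W^2\|^{1/2}\le\E\|G_W\|\le\sqrt{2p}\,\|\E W^2\|^{1/2}$. In particular, $\sigma_*\le\sigma\le C\gamma$.
\end{fact}

\begin{fact}[Matrix Chernoff bound; \cite{Tro15}, Chapter 5]\label{f:chern}
Let $P_i$ be independent with $0\preceq P_i\preceq R$, and let $\mu=\|\sum_i\E P_i\|$. Then $\E\|\sum_iP_i\|\le2\mu+Rp$, and $\|\sum_iP_i\|\le2\mu+R(t+p)$ with probability at least $1-e^{-t}$.
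\end{fact}

\begin{fact}[Bousquet \cite{Bou}]\label{f:bous}
Let $W_i$ be i.i.d.\ and centered with $\|W_i\|\le R$. Put $v^2=\sup_u\E\ip{W_1u}{u}^2$ and $\xi=\|\frac1n\sum_{i\le n}W_i\|$. With probability at least $1-e^{-t}$,
\[
\xi\le\E\xi+\sqrt{2t(v^2+2R\,\E\xi)/n}+Rt/(3n).
\]
\end{fact}

We also use the standard symmetrization, contraction and bounded differences inequalities \cite{BLM}.

\section{Main results}\label{sec:main}

As in \cite{Cat,Min}, we apply a bounded function to the spectrum of each observation. We take one that is exactly linear near the origin:
\[
\psi(0)=0,\qquad \psi'(x)=(2-|x|)_+-(1-|x|)_+,\qquad \psi_\tau(x)=\tau\psi(x/\tau).
\]
Thus $\psi_\tau$ is odd and nondecreasing, $\psi_\tau(x)=x$ for $|x|\le\tau$, and $|\psi_\tau(x)|\le\min(|x|,3\tau/2)$.

The tails of $Y$ enter through a quantitative form of Lindeberg's condition. For $\eps>0$ let
\[
\tau_\eps=\inf\big\{\tau>0:\ \|\E Z^2\ind(|Z|>\tau)\|\le\eps\tau^2\big\},\qquad \cL(\eps)=\eps\tau_\eps .
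\]
By monotonicity and right continuity, the inequality in braces holds for every positive $\tau\ge\tau_\eps$. Since $Z^2\ind(|Z|>\tau)\preceq\tau^{2-\alpha}|Z|^\alpha$,
\begin{equation}\label{eq:L}
\cL(\eps)\le m_\alpha\,\eps^{1-1/\alpha}\quad\text{for all }\alpha\ge2 .
\end{equation}
Also, $\cL(\eps)=o(\sqrt\eps)$ as $\eps\to0$ for every fixed $Y$. Informally, our results are as follows.

\begin{thm}
Let $n\ge C(t+p)$.
\begin{enumerate}
\item An estimator that depends only on $t$ has error at most $C\big[(\gamma+\sigma_*\sqrt t)/\sqrt n+\cL(p/n)\big]$ with probability at least $1-e^{-t}$.
\item A properly tuned M-estimator has error at most $(1+o(1))(\gamma+\sigma_*\sqrt{2t})/\sqrt n$ whenever $\cL((t+p)/n)$ is of smaller order than this quantity.
\item At fixed confidence, the Gaussian rate is attainable over a class defined by bounds on $\gamma$ and $m_\alpha$ exactly when part 1 and \eqref{eq:L} give it. Under two moments alone it is not attainable.
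\end{enumerate}
\end{thm}

\subsection{Bounds for truncated sums}

We begin with a Gaussian comparison. Tropp \cite{Tro26} applies Fact~\ref{f:stahl} to the expected trace exponential. We apply it to the expected logarithm of the trace, which is why no weak variance term appears.

\begin{lemma}\label{lem:comp}
Let $W,W_1,W_2,\ldots$ be i.i.d.\ and centered with $\|W\|\le R$. For all $0<x\le1$,
\[
\E\Big\|\frac1n\sum_{i=1}^nW_i\Big\|\le\Big(1+\frac1{\sqrt n}\Big)\Big[(1+2x)\frac{\E\|G_W\|}{\sqrt n}+\frac{Rp}{xn}\Big].
\]
\end{lemma}

\begin{proof}
Let $F(H)=\log\tr(e^H+e^{-H})$, so that $\|H\|\le F(H)\le\|H\|+p$. Apply Fact~\ref{f:stahl} to $H\oplus(-H)$ and $W\oplus(-W)$. It gives a probability measure $\mu$ on $[-R,R]$ with
\[
g(s):=F(H+sW)-F(H)=\log\int e^{s\lambda}\,d\mu(\lambda).
\]
For $s\ge0$, $g''(s)$ is the variance of a tilted measure whose density with respect to $\mu$ is at most $e^{2sR}$. Hence $g''(s)\le e^{2sR}g''(0)$. With $\theta=x/R$, Taylor's formula yields
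\begin{equation}\label{eq:step}
F(H+\theta W)-F(H)\le\theta\,DF(H)[W]+\tfrac12\theta^2e^{2x}D^2F(H)[W,W].
\end{equation}
The same representation shows that $DF$ and $D^2F$ are bounded, which justifies the differentiation below.

Let $N(s)$ be a Poisson process of rate $n$, take $N$, $G_W$, $W$ and the $W_i$ independent, and put
\[
H_s=\theta\sum_{i\le N(s)}W_i+\theta e^x\sqrt{n(1-s)}\,G_W,\qquad0\le s\le1 .
\]
Since $W$ and $G_W$ have the same covariance,
\[
\frac d{ds}\E F(H_s)=n\,\E\Big[F(H_s+\theta W)-F(H_s)-\tfrac12\theta^2e^{2x}D^2F(H_s)[W,W]\Big].
\]
This is nonpositive by \eqref{eq:step} and $\E W=0$. Writing $f(j)=\E\|\sum_{i\le j}W_i\|$, we conclude that
\[
\E f(N(1))\le e^x\sqrt n\,\E\|G_W\|+p/\theta .
\]
By Jensen's inequality, $f(j)\ge f(n)$ for $j\ge n$. Averaging over $j$-element subsets gives $f(j)\ge jf(n)/n$ for $j\le n$. As $\E(n-N(1))_+\le\sqrt n/2$, we get $\E f(N(1))\ge(1-\frac1{2\sqrt n})f(n)$. It remains to use $e^x\le1+2x$.
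\end{proof}

Fix $\eps\ge p/n$ and a positive $\tau\ge\tau_\eps$, and set
\[
A=\psi_\tau(Z),\qquad B=Z-A,\qquad P=\ind(|Z|>\tau),\qquad \bar A=A-\E A .
\]
A subscript $i$ indicates the same function of $Z_i$. Since $|B|\preceq|Z|P$, the definition of $\tau_\eps$ gives
\begin{equation}\label{eq:tails}
\E B^2\preceq\eps\tau^2,\qquad\E|B|\preceq\eps\tau,\qquad\|\E A\|\le\eps\tau,\qquad\E P\preceq\eps .
\end{equation}
Let $\bar B=B-\E B$. We can realize $G_{\bar A}$ as $G-G_{\bar B}$ with $(G,G_{\bar B})$ jointly Gaussian. Fact~\ref{f:nck} then gives $\E\|G_{\bar A}\|\le\gamma+\tau\sqrt{2p\eps}$. Lemma~\ref{lem:comp} with $R=3\tau$ shows that, for $0<x\le1$,
\begin{equation}\label{eq:mean}
\E\Big\|\frac1n\sum_{i=1}^n\bar A_i\Big\|\le\Big(1+\frac1{\sqrt n}\Big)\Big[(1+2x)\Big(\frac\gamma{\sqrt n}+\sqrt2\,\eps\tau\Big)+\frac{3\eps\tau}x\Big].
\end{equation}

The matrices $A_i$ are centered at the unknown mean. The next lemma controls a change of center, and it is what removes the restrictions on the sample size in \cite{Min,MW}.

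\begin{lemma}\label{lem:shift}
Let $H-H'=\Delta$, $\;\Pi=\ind(|H|>\tau)$ and $\Pi'=\ind(|H'|>\tau)$. Then
\[
\big|\ip{(\psi_\tau(H)-\psi_\tau(H')-\Delta)u}{u}\big|\le4\|\Delta\|\big(\|\Pi u\|_2+\|\Pi'u\|_2\big).
\]
\end{lemma}

\begin{proof}
The function $(a-|x|)_+$ is the Fourier transform of a positive measure of mass $a$. Hence $\psi(x)=\int\frac{e^{isx}-1}{is}\,d\nu(s)$ for a signed measure $\nu$ of total variation at most $3$. Since $\|e^{isH}-e^{isH'}\|\le|s|\|\Delta\|$, the matrix $D=\psi_\tau(H)-\psi_\tau(H')-\Delta$ has norm at most $4\|\Delta\|$.

Now $D=\beta(H')-\beta(H)$, where $\beta(x)=x-\psi_\tau(x)$ vanishes on $[-\tau,\tau]$. Therefore $(I-\Pi)D(I-\Pi')=0$. So $D=\Pi D+(I-\Pi)D\Pi'$, and the claim follows.
\end{proof}

\subsection{An estimator that depends only on the confidence level}

Let $\eps=p/n$, $K=\lceil8t\rceil$ and $m=\lfloor n/K\rfloor$, and choose disjoint blocks $I_1,\ldots,I_K\subset\{1,\ldots,n\}$ of size $m$. For a matrix $M$ and $\tau>0$ define
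\[
U_l(M,\tau)=\frac1m\sum_{i\in I_l}\psi_\tau(Y_i-M),\qquad V_l(M,\tau)=\frac1m\sum_{i\in I_l}\ind(|Y_i-M|>\tau).
\]
Let $c_0$ be a large absolute constant, fixed in the proof below. Call $(M,\tau)$ \emph{acceptable} if, for every $u$, more than $K/2$ blocks satisfy both
\begin{equation}\label{eq:acc}
|\ip{U_l(M,\tau)u}{u}|\le c_0\eps\tau\qquad\text{and}\qquad\ip{V_l(M,\tau)u}{u}\le c_0\eps .
\end{equation}
Majority votes in every direction are due to Lugosi and Mendelson \cite{LM}. The second condition lets us compare different centers and different truncation levels.

\begin{lemma}\label{lem:two}
Suppose that $c_0\eps\le1/256$. If $(M,\tau)$ and $(M',\tau')$ are acceptable and $\tau'\le\tau$, then $\|M-M'\|\le7c_0\eps\tau$.
\end{lemma}

\begin{proof}
Let $\Delta=M'-M$ and choose $u$ with $|\ip{\Delta u}{u}|=\|\Delta\|$. Some block $l$ satisfies \eqref{eq:acc} for both pairs. Apply Lemma~\ref{lem:shift} to $Y_i-M$ and $Y_i-M'$, and average over this block. By the Cauchy--Schwarz inequality and $V_l(M',\tau)\preceq V_l(M',\tau')$,
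\[
\big|\ip{(U_l(M,\tau)-U_l(M',\tau)-\Delta)u}{u}\big|\le8\sqrt{c_0\eps}\,\|\Delta\|\le\|\Delta\|/2 .
\]
Next, $|\psi_\tau(x)-\psi_{\tau'}(x)|\le\frac32\tau\ind(|x|>\tau')$, so $|\ip{U_l(M',\tau)u}{u}|\le c_0\eps\tau'+\frac32c_0\eps\tau$. Hence $\|\Delta\|/2\le\frac72c_0\eps\tau$.
\end{proof}

Acceptable pairs always exist, since $\tau$ may be taken large. Choose acceptable pairs $(M_k,\tau_k)$ whose levels decrease to the infimum of all acceptable levels. By Lemma~\ref{lem:two}, the sequence $M_k$ is bounded, and each of its limit points belongs to the compact convex set
\[
\bigcap_{(M,\tau)\text{ acceptable}}\big\{S:\ \|S-M\|\le7c_0\eps\tau\big\}.
\]
Let $\wh T$ be the point of this set closest to the sample mean in the Frobenius norm.

\begin{theorem}\label{th:main}
If $n\ge C(t+p)$, then with probability at least $1-e^{-t}$,
\[
\|\wh T-\E Y\|\le C\Big[\frac{\gamma+\sigma_*\sqrt t}{\sqrt n}+\cL\Big(\frac pn\Big)\Big].
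\]
\end{theorem}

\begin{proof}
We may assume that $Y$ is not constant. Define $\tau$ by $\eps\tau=\cL(\eps)+(\gamma+\sigma_*\sqrt t)/\sqrt n$, so that $\tau\ge\tau_\eps$. It suffices to show that $(\E Y,\tau)$ is acceptable with probability at least $1-e^{-t}$.

Write $U_l,V_l$ for the block averages at this pair, and let $\bar U_l=U_l-\E A$. Let $\Xi$ be the maximum over $u$ of the number of blocks that violate \eqref{eq:acc}. Then
\begin{equation}\label{eq:count}
\Xi\le\frac1{c_0\eps\tau}\sup_u\sum_l|\ip{U_lu}{u}|+\frac1{c_0\eps}\Big\|\sum_lV_l\Big\| .
\end{equation}
We have $1/m\le2K/n$. Fact~\ref{f:chern} and \eqref{eq:tails} therefore give $\E\|\sum_lV_l\|\le6K\eps$. For fixed $u$, the identity $\bar A=Z-\bar B$ and \eqref{eq:tails} give
\[
\E|\ip{\bar U_lu}{u}|\le\sigma_*/\sqrt m+2\eps\tau\le C\eps\tau .
\]
By symmetrization, contraction and desymmetrization,
\[
\E\sup_u\sum_l\Big(|\ip{\bar U_lu}{u}|-\E|\ip{\bar U_lu}{u}|\Big)\le2\,\E\Big\|\sum_le_l\bar U_l\Big\|\le4\,\E\Big\|\sum_l\bar U_l\Big\|\le8K\,\E\Big\|\frac1n\sum_{i=1}^n\bar A_i\Big\| .
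\]
By \eqref{eq:mean} with $x=1$, the right side is at most $CK\eps\tau$. Since $\|\E A\|\le\eps\tau$, \eqref{eq:count} yields $\E\Xi\le CK/c_0$, where $C$ does not depend on $c_0$. Fix $c_0$ so that $\E\Xi\le K/4$.

Changing one block changes $\Xi$ by at most $1$. The bounded differences inequality gives $\Pr(\Xi\ge K/2)\le e^{-K/8}\le e^{-t}$.
\end{proof}

\begin{remark}\label{rem:cons}
\begin{enumerate}
\item By Fact~\ref{f:nck} and \eqref{eq:L} with $\alpha=2$, the error is always at most
\[
C\big(\sigma\sqrt{\log 2d}+\sigma_*\sqrt t\,\big)/\sqrt n .
\]
Thus the weak variance governs the deviations under the assumptions of \cite{Min}.
\item If $m_\alpha<\infty$ for some $\alpha>2$, the error is of the Gaussian order \eqref{eq:gauss} as soon as
\begin{equation}\label{eq:thr}
n\ge(m_\alpha/\gamma)^{\frac{2\alpha}{\alpha-2}}\,(\log2d)^{\frac{2\alpha-2}{\alpha-2}} .
\end{equation}
For example, if $\|\E Z^4\|\le C\sigma^4$, then $n\ge C(t+\log^3(2d))$ suffices, whatever the covariance.
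\item Rectangular matrices are handled by the Hermitian dilation, as in \cite{Min}, with $d=d_1+d_2$.
\item The bound of \cite{LM} is smaller than ours for some distributions. Scheff\'e selection \cite{DL} attains the better of the two. Compute both estimates $T_1,T_2$ from half of the sample, and choose $u$ with $|\ip{(T_1-T_2)u}{u}|=\|T_1-T_2\|$. On the other half, estimate $\ip{\E Yu}{u}$ by a median of means, with error $\delta\le C\sigma_*\sqrt{t/n}$. Keep the $T_j$ for which $\ip{T_ju}{u}$ is closer to this estimate. By the triangle inequality, its error is at most $3\min_j\|T_j-\E Y\|+2\delta$.
\end{enumerate}
\end{remark}

\subsection{Bounds for the M-estimator}

We do not know how to compute $\wh T$ efficiently. Minsker's M-estimator is a solution $\wh T_\tau$ of
\begin{equation}\label{eq:M}
\sum_{i=1}^n\psi_\tau(Y_i-S)=0 .
\end{equation}
The solutions are the minimizers of the smooth convex function $S\mapsto\sum_i\tr\Psi_\tau(Y_i-S)$, where $\Psi_\tau'=\psi_\tau$; see \cite[Section 3]{Min}. In particular, they form a convex set.

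\begin{theorem}\label{th:M}
Let $\eps=(t+p)/n\le c$, let $\tau\ge2\tau_\eps$ be positive, and put $\Gamma=(\gamma+\sigma_*\sqrt{2t})/\sqrt n$. With probability at least $1-2e^{-t}$, every solution of \eqref{eq:M} satisfies
\[
\|\wh T_\tau-\E Y\|\le\Gamma+C\sqrt{\Gamma\eps\tau}+C\eps\tau .
\]
\end{theorem}

Here $\Gamma$ is the Gaussian concentration bound for the mean of Gaussian data, constants included. The choice $\tau=2m_\alpha\eps^{-1/\alpha}$ is always allowed. For $\alpha=2$ it gives Minsker's bound $C\sigma\sqrt\eps$ under the condition $n\ge C(t+\log2d)$.

\begin{proof}
Write $\eta=\eps\tau$. We have $\sigma^2\le(1+\eps)(\tau/2)^2\le\tau^2$, so Fact~\ref{f:nck} gives $\Gamma\le2\sigma\sqrt\eps\le2\sqrt\eps\,\tau$. In particular $\Gamma/\sqrt n\le2\eta$. Use \eqref{eq:mean} with $x=\min(1,\sqrt{\eta/\Gamma})$ to get
\[
\E\Big\|\frac1n\sum_i\bar A_i\Big\|\le\frac\gamma{\sqrt n}+C\big(\sqrt{\Gamma\eta}+\eta\big).
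\]
By \eqref{eq:tails}, Fact~\ref{f:bous} applies to the $\bar A_i$ with $R=3\tau$ and $v\le\sigma_*+\sqrt\eps\,\tau$. Also, the projections $Q_i=\ind(|Z_i|>\tau/2)$ satisfy $\E Q_i\preceq\eps$, so Fact~\ref{f:chern} applies to them. Hence, with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:event}
\delta:=\Big\|\frac1n\sum_iA_i\Big\|\le\Gamma+C\big(\sqrt{\Gamma\eta}+\eta\big)\le C\sqrt\eps\,\tau,\qquad\frac1n\sum_iQ_i\preceq3\eps .
\end{equation}
We work on this event.

For a matrix $\Delta$, let $P_i'=\ind(|Z_i-\Delta|>\tau)$ and $J_i=P_i'(I-Q_i)$. Then
\[
(Z_i-\Delta)J_i-J_iZ_i=-P_i'\Delta(I-Q_i).
\]
The two terms on the left have norms at least $\tau\|J_i\|$ and at most $\tau\|J_i\|/2$, respectively. So $\|J_i\|\le2\|\Delta\|/\tau$, and therefore $\|P_i'u\|_2\le\|Q_iu\|_2+2\|\Delta\|/\tau$.

Define $D(\Delta)=\Delta+\frac1n\sum_i(\psi_\tau(Z_i-\Delta)-A_i)$. Lemma~\ref{lem:shift} and \eqref{eq:event} give
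\begin{equation}\label{eq:D}
\|D(\Delta)\|\le8\big(\sqrt{3\eps}+\|\Delta\|/\tau\big)\|\Delta\| .
\end{equation}
If $c$ is small, then $2\delta<\tau/32$, and the right side of \eqref{eq:D} is at most $\|\Delta\|/2$ whenever $\|\Delta\|\le\tau/32$.

The matrix $\E Y+\Delta$ solves \eqref{eq:M} exactly when $\Delta=\frac1n\sum_iA_i+D(\Delta)$. Brouwer's theorem gives a solution with $\|\Delta\|\le2\delta$, and there is none with $2\delta<\|\Delta\|\le\tau/32$. By convexity, all solutions have $\|\Delta\|\le2\delta$. Inserting this into \eqref{eq:D} gives $\|\Delta\|\le\delta+C\eta$.
\end{proof}

\subsection{The Lindeberg term cannot be removed}

For $\alpha\ge2$ and $w,b>0$, let $\mathcal P_\alpha(w,b)$ be the class of distributions with $\gamma\le w$ and $m_\alpha\le b$. Put
\[
\Lambda=\min\Big\{\sqrt p,\ \frac bw\,p^{1-1/\alpha}\,n^{1/\alpha-1/2}\Big\}.
\]
Theorem~\ref{th:main} with $t=1$, \eqref{eq:L} and $\sigma\le C\gamma$ give the error $C(1+\Lambda)w/\sqrt n$ on this class.

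\begin{theorem}\label{th:lower}
Suppose that $n\ge p$ and $\Lambda\ge2$. For every estimator $\widetilde T$ there is a distribution in $\mathcal P_\alpha(w,b)$ such that, with probability at least $1/2$,
\[
\|\widetilde T-\E Y\|\ge c\,\frac{\Lambda}{(\log\Lambda)^{1-1/\alpha}}\,\frac w{\sqrt n}.
\]
\end{theorem}

So the rate $w/\sqrt n$ is attainable if and only if $\Lambda$ is bounded. For $\alpha>2$ and $d\to\infty$, this says that the threshold \eqref{eq:thr} is sharp up to a factor depending only on $\alpha$. For $\alpha=2$ and $b=w$, every estimator loses a factor of order $\sqrt{\log d/\log\log d}$, however large $n$ is. The construction, with one Bernoulli coordinate raised above the others, is that of Cohen, Kontorovich and Weiss \cite{CKW}.

\begin{proof}
Let $L=\Lambda^2\in[4,p]$, and note that $p\ge4$ forces $d\ge16$. Set
\[
k=\frac{\log d}{4\log L}\le n,\qquad a=\min\Big\{\frac w3\sqrt{\frac{Ln}{pk}},\ b\Big(\frac nk\Big)^{1/\alpha}\Big\}.
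\]
Let $Y=a\,\mathrm{diag}(\xi_1,\ldots,\xi_d)$ with independent Bernoulli variables $\xi_i$. Under $P_0$ they all have mean $k/(Ln)$. Under $P_j$, $1\le j\le d$, the mean of $\xi_j$ is raised to $k/n$. Then $P_j\in\mathcal P_\alpha(w,b)$, because
\[
\gamma\le a\sqrt{\frac kn}+a\sqrt{\frac{2pk}{Ln}}\le3a\sqrt{\frac{pk}{Ln}}\le w,\qquad m_\alpha^\alpha\le a^\alpha\frac kn\le b^\alpha .
\]
The means of $P_1,\ldots,P_d$ are at mutual distance at least $3ak/(4n)$. The Kullback--Leibler divergence of $P_j^{\otimes n}$ from $P_0^{\otimes n}$ is at most $k\log L=\frac14\log d$. By Fano's inequality, under some $P_j$ the error is at least $3ak/(8n)$ with probability at least $1/2$. Finally, $k\ge p/(16\log\Lambda)$, so
\[
\frac{ak}n\ge\frac w{\sqrt n}\min\Big\{\frac{\Lambda}{12\sqrt{\log\Lambda}},\ \frac{\Lambda}{(16\log\Lambda)^{1-1/\alpha}}\Big\}.\qedhere
\]
\end{proof}

\section{Example: low-rank observations and covariance estimation}\label{sec:low}

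In the proof of Theorem~\ref{th:lower}, the lower bound is at most of order $\sigma_*\sqrt{p/n}$. It therefore does not prevent a gain under two moments when the weak variance is small. We now obtain such a gain for low-rank observations.

Assume that $Y\succeq0$ has rank at most $r$, and put
\[
\bar\sigma^2=\|\E Y^2\|,\qquad s^2=\sup_u\E\ip{Yu}{u}^2,\qquad q=\lceil t+p\rceil .
\]
Given $\rho>0$, let $\lambda=\rho\sqrt n$. In this section we write
\[
A_i=Y_i\ind(Y_i\le\lambda/q),\qquad Q_i=\ind(\lambda/q<Y_i\le\lambda),\qquad B_i=Y_iQ_i ,
\]
and $A,Q,B$ for the same functions of $Y$. Two observations \emph{collide} if $\|Q_iQ_j\|>1/q$. Let $\omega_i=1$ if $Y_i$ collides with no other observation, and $\omega_i=0$ otherwise. Define
\[
\wh\Sigma=\frac1n\sum_{i=1}^n(A_i+\omega_iB_i).
\]
Discarding crowded observations resembles the regularization of sparse graphs in \cite{LLV}.

\begin{theorem}\label{th:low}
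If $\rho\ge\bar\sigma+r\,s\,q^{7/2}$, then $\|\wh\Sigma-\E Y\|\le C\rho/\sqrt n$ with probability at least $1-3e^{-t}$.
\end{theorem}

Minsker's truncated mean has error of order $\bar\sigma\sqrt{(t+p)/n}$. Since $\bar\sigma\le C\gamma+s$, Theorem~\ref{th:low} gives the Gaussian rate up to a weak-variance term. For $Y=XX^*$ it estimates $\E XX^*$ in polynomial time, assuming only $\E\|X\|_2^4<\infty$ and no norm equivalence.

The proof uses the following bound. The method of splitting a random matrix into raising and lowering operators is developed in \cite{BKNPW}.

\begin{lemma}\label{lem:fock}
Let $H_1,\ldots,H_N$ be fixed matrices, and let $\Pi_j$ be the projection onto the range of $H_j$. Put $v^2=\|\sum_iH_i^2\|$ and $\kappa^2=\max_j\|\sum_{i\ne j}H_i\Pi_jH_i\|$. For every integer $q\ge p$,
\[
\Big(\E\Big\|\sum_ie_iH_i\Big\|^{2q}\Big)^{1/2q}\le4\,(v^2+qv\kappa)^{1/2}.
\]
\end{lemma}

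\begin{proof}
Let $\mathcal H_k$ be the space of $\mathbb C^d$-valued polynomials $\xi=\sum_{|S|=k}\xi_S\prod_{i\in S}e_i$, with the $L_2$ norm. Multiplication by $H=\sum_ie_iH_i$ equals $\mathcal C+\mathcal C^*$, where $\mathcal C:\mathcal H_k\to\mathcal H_{k+1}$ is given by $(\mathcal C\xi)_T=\sum_{i\in T}H_i\xi_{T\setminus i}$. For $\xi\in\mathcal H_k$,
\[
\|\mathcal C\xi\|^2=\sum_{|S|=k}\sum_{i\notin S}\|H_i\xi_S\|_2^2+\sum_{|R|=k-1}\ \sum_{\substack{i,j\notin R\\ i\ne j}}\ip{\Pi_jH_i\xi_{R\cup j}}{H_j\xi_{R\cup i}} .
\]
The first sum is at most $v^2\|\xi\|^2$. By the Cauchy--Schwarz inequality, the second is at most $\kappa v\sum_R\sum_{j\notin R}\|\xi_{R\cup j}\|_2^2=k\kappa v\|\xi\|^2$. Hence $\mathcal C$ and $\mathcal C^*$ have norm at most $\beta=(v^2+qv\kappa)^{1/2}$ on polynomials of degree less than $q$. This gives $\E\|H^qu\|_2^2\le(2\beta)^{2q}$ for each fixed $u$. Summing over a basis, $\E\tr H^{2q}\le d(2\beta)^{2q}$, and $d^{1/2q}\le2$.
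\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
The discarded part $Y\ind(Y>\lambda)\preceq Y^2/\lambda$ has a mean of norm at most $\lambda/n$. It suffices to show that $\sum_iA_i$ and $\sum_i\omega_iB_i$ are within $C\lambda$ of $n\E A$ and $n\E B$.

\emph{Small eigenvalues.} Apply Lemma~\ref{lem:fock} conditionally to $N^{-1/2}A_1,\ldots,N^{-1/2}A_N$, and let $N\to\infty$. The ranges have dimension at most $r$, and $|\ip{Au}{u'}|^2\le\ip{Yu}{u}\ip{Yu'}{u'}$. By the law of large numbers, $\limsup v\le\bar\sigma$ and $\limsup\kappa\le\sqrt r\,s$. By the central limit theorem, the Rademacher sum converges in law to $G_{A-\E A}+g\,\E A$, with $g$ an independent standard normal. Jensen's inequality and Fatou's lemma give
\[
\E\|G_{A-\E A}\|\le4(\bar\sigma^2+q\sqrt r\,s\bar\sigma)^{1/2}\le4\rho .
\]
Lemma~\ref{lem:comp} and Fact~\ref{f:bous}, with $R=\lambda/q$, now show that $\|\sum_iA_i-n\E A\|\le C\lambda$ with probability at least $1-e^{-t}$.

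\emph{Collisions are rare.} Fix a projection $\Pi$ of rank at most $r$. If $\|Q\Pi\|>1/q$, then $\tr(\Pi Y)>\lambda/q^3$. Since $\E(\tr\Pi Y)^2\le r^2s^2$,
\begin{equation}\label{eq:rare}
\Pr(\|Q\Pi\|>1/q)\le r^2s^2q^6/\lambda^2\le1/(nq).
\end{equation}
Also $B\preceq qY^2/\lambda$, so $n\E B\preceq q\lambda$ and $n\E B^2\preceq\lambda^2$.

Let $\mathcal N(\Pi)=n\,\E[B\ind(\|Q\Pi\|>1/q)]$. By \eqref{eq:rare}, $0\preceq\mathcal N(\Pi)\preceq\lambda/q$ and $n\,\E\mathcal N(Q_1)\preceq n\E B/q\preceq\lambda$. Fact~\ref{f:chern} shows that, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:N}
\sum_i\mathcal N(Q_i)\preceq3\lambda .
\end{equation}

\emph{Symmetrization.} Take an independent sample $Y_1',\ldots,Y_n'$, and let $\E'$ be the expectation with respect to it. Let $\tilde\omega_i$ and $\tilde\omega_i'$ indicate that $Y_i$ and $Y_i'$, respectively, collide with no other member of the pooled sample. For $k=1,2$ put
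\[
S_k=\sum_i\omega_iB_i^k,\qquad D_k=\E'\sum_i\big(\tilde\omega_iB_i^k-\tilde\omega_i'B_i'^{\,k}\big).
\]
By \eqref{eq:rare} and the union bound,
\begin{gather*}
(1-1/q)S_k\preceq\E'\sum_i\tilde\omega_iB_i^k\preceq S_k,\qquad\E'\sum_i\tilde\omega_i'B_i'^{\,k}\preceq n\E B^k,\\
\E'\sum_i\tilde\omega_i'B_i'\succeq(1-1/q)\,n\E B-\sum_i\mathcal N(Q_i).
\end{gather*}
Since $q\ge2$, it follows that
\begin{equation}\label{eq:S}
\|S_2\|\le2\|D_2\|+2\lambda^2,\qquad\text{and, on the event \eqref{eq:N},}\quad\|S_1-n\E B\|\le2\|D_1\|+4\lambda .
\end{equation}

Exchanging $Y_i$ with $Y_i'$ changes the sign of the $i$th summand in $D_k$ and leaves the others unchanged. So we may insert Rademacher signs. The matrices $H_i=\tilde\omega_iB_i^k$ satisfy $\|\Pi_i\Pi_j\|\le1/q$ for $i\ne j$. In Lemma~\ref{lem:fock} we therefore have $\kappa\le v/q$ and $v^2\le\lambda^{2k-2}\|S_2\|$. Put $a=(\E\|S_2\|^q)^{1/2q}$, which is finite. Jensen's inequality, the triangle inequality and Lemma~\ref{lem:fock} give
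\[
\big(\E\|D_k\|^{2q}\big)^{1/2q}\le C\lambda^{k-1}a .
\]
For $k=2$, \eqref{eq:S} gives $a^2\le C\lambda a+2\lambda^2$, so $a\le C\lambda$. For $k=1$, Markov's inequality then gives $\|D_1\|\le C\lambda$ with probability at least $1-e^{-2q}$. The second bound in \eqref{eq:S} completes the proof.
\end{proof}

\begin{remark}
Two questions remain open. First, when $\Lambda$ is large, Theorems~\ref{th:main} and \ref{th:lower} differ by the factor $(\log\Lambda)^{1-1/\alpha}$, which is at most of order $\log\log d$. Second, we do not know whether $\cL(p/n)$ in Theorem~\ref{th:main} can be replaced by $\sigma_*\sqrt{p/n}$ for all distributions. That would give \eqref{eq:gauss} under two moments for every $t\ge\log2d$. Theorem~\ref{th:lower} does not exclude it. Theorem~\ref{th:low} proves it only for nonnegative definite matrices of bounded rank, with the uncentered weak moment $s$ and a higher power of $t+p$.
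\end{remark}

\end{document}
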